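\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbf h}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Shortest vectors, matrix units and Zhu's algebra $A(V_L)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Dong, Li and Mason which presents Zhu's algebra of a positive-definite even lattice by generators and relations. Two of the relations yield a polynomial identity, and this identity gives a spanning set which acts by matrix units. The presentation, its semisimplicity and its irreducible modules are obtained together. The description in rank one as a quotient of Smith's algebra follows as well.
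\end{abstract}

\section{Introduction}

Much of the representation theory of a vertex operator algebra $V$ is governed by the associative algebra $A(V)$ introduced in [Z]. Among the basic examples are the vertex operator algebras $V_L$ of positive-definite even lattices $L$ ([B], [FLM]). Our purpose is to compute $A(V_L)$ using little more than simultaneous diagonalization.

In [S], Smith attached to a polynomial $g$ an algebra $R(g)$ with generators $A,B,H$ and relations $[H,A]=A$, $[H,B]=-B$, $[A,B]=g(H)$. In [DLM1, Theorem 3.2], Dong, Li and Mason proved that if $\ip\alpha\alpha=2k>0$, then $A(V_{\Z\alpha})$ is isomorphic to
$$\bar R_k=R(g_k)/\langle(1-2H)A\rangle,\qquad
g_k(x)=\frac{2kx}{(2k-1)!}\prod_{j=1}^{k-1}(4k^2x^2-j^2).$$
For arbitrary $L$ they defined an algebra $\bar A(L)$ by generators and relations, showed that it is semisimple, found its irreducible modules, and proved that $\bar A(L)\cong A(V_L)$ [DLM1, Theorem 3.4].

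Their proof goes through module theory. Complete reducibility is established first for $\bar R_k$ and then, using rank-one subalgebras, for $\bar A(L)$. The irreducible $\bar A(L)$-modules are constructed by a case-by-case check of the relations, and they are counted against the known irreducible $V_L$-modules. We know of no other proof of the presentation in arbitrary rank. In rank one it was derived again by Bakalov and De Sole [BDS, Section 9.3] from non-linear Lie conformal algebras, and Ogawa [O] treated odd lattices. As noted in [GG], the matrix blocks of $A(V_L)$ can also be read off from the classification and complete reducibility of $V_L$-modules ([D], [DLM2]), but this does not show that the relations of $\bar A(L)$ suffice.

Here we prove directly that both maps in
$$\bar A(L)\longrightarrow A(V_L)\longrightarrow\bigoplus_{c\in L^\circ/L}\End T_c$$
are isomorphisms, where $L^\circ$ is the dual lattice and $T_c$ has a basis indexed by the shortest vectors of the coset $c$. The first map is onto, and the composite sends a spanning set to a basis. All the module-theoretic steps above are thereby removed, and rank one needs no separate calculation in $V_L$. We quote only the construction of $V_L$ and its coset modules and the first properties of $A(V)$. We do not use the irreducibility of the coset modules, Zhu's correspondence between irreducible modules, or any result of [D], [DLM1], [DLM2] or [S].

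Several ingredients come from earlier work. The verification of the relations in Lemma \ref{onto} is the calculation of [DLM1], kept in generating-function form. Shortest vectors and the bound on weights also appear there, as consequences of the rank-one module theory. The simplification consists in reading that bound off the defining relations and applying it to the algebra itself. Comparing a spanning set of a Zhu algebra with known modules is a familiar method; see [DN] and [AM].

Section 2 gives the spanning sets of $\bar R_k$ and $\bar A(L)$. Section 3 shows that they are bases and identifies the two algebras with Zhu's algebras.

\section{The associative algebras $\bar R_k$ and $\bar A(L)$}

Associative algebras are over $\C$ and have an identity. We put $\binom xn=0$ for $n<0$, and
$$F_m(x)=\prod_{j=-m}^{m}(x-j)\qquad(m\ge0).$$
We use one fact from linear algebra. If finitely many commuting operators on a vector space, of any dimension, are each annihilated by a polynomial with simple roots, then the space is the direct sum of their common eigenspaces.

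Let $k$ be a positive integer. In terms of $t=2kH$, the defining relations of $\bar R_k$ read
\begin{gather}
tA=A(t+2k),\qquad tB=B(t-2k),\qquad (t-k)A=0,\label{r1}\\
AB-BA=\binom{t+k-1}{2k-1}=\frac{F_{k-1}(t)}{(2k-1)!}.\label{r2}
\end{gather}

\begin{prop}\label{span1}
In $\bar R_k$ we can write $1=\sum_{j=-k}^kr_j$ with $tr_j=jr_j$. The $2k+3$ elements $r_j$, $Ar_{-k}$, $Br_k$ span $\bar R_k$.
\end{prop}

\pf By (\ref{r1}), $A(t+k)=(t-k)A=0$. Multiplying (\ref{r2}) by $t-k$ on the left and by $t+k$ on the right gives $F_k(t)=0$. So left multiplication by $t$ is diagonalizable, with integer eigenvalues in $[-k,k]$. Let the $r_j$ be the components of $1$.

Left multiplication by $A$ raises eigenvalues by $2k$, so it kills every eigenspace except possibly that of $-k$. Likewise $B$ kills every eigenspace except possibly that of $k$. Hence $A^2r_{-k}=B^2r_k=0$, and
$$ABr_k=[A,B]r_k\in\C r_k,\qquad BAr_{-k}=-[A,B]r_{-k}\in\C r_{-k}.$$
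The span of the listed elements is therefore a left ideal containing $1$. \eop

Now let $L$ be a positive-definite even lattice. Set $\h=\C\otimes_\Z L$, $q(\lambda)=\frac12\ip\lambda\lambda$ and $L^\circ=\{\lambda\in\h\mid\ip L\lambda\subset\Z\}$. Fix a $2$-cocycle $\epsilon:L\times L\to\{\pm1\}$ such that $\epsilon(\alpha,0)=\epsilon(0,\alpha)=1$ and $\epsilon(\alpha,\beta)\epsilon(\beta,\alpha)=(-1)^{\ip\alpha\beta}$.

The algebra $\bar A(L)$ of [DLM1] is generated by the vector space $\h$ and symbols $E_\alpha$ $(\alpha\in L)$, with the relations
\begin{gather}
E_0=1,\qquad hh'=h'h,\qquad hE_\alpha-E_\alpha h=\ip h\alpha E_\alpha,\label{a1}\\
(\alpha-q(\alpha))E_\alpha=0,\label{a2}\\
E_\alpha E_\beta=\epsilon(\alpha,\beta)E_{\alpha+\beta}\binom{\alpha+q(\alpha)}{-\ip\alpha\beta}\label{a3}
\end{gather}
for $h,h'\in\h$ and $\alpha,\beta\in L$. When $\ip\alpha\beta>0$, relation (\ref{a3}) says that $E_\alpha E_\beta=0$.

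For $c\in L^\circ/L$, let $S_c$ be the finite nonempty set of vectors of $c$ on which $q$ is least, and let $S=\bigcup_cS_c$. An element $x$ of a left $\bar A(L)$-module has {\em weight} $\lambda\in\h$ if $hx=\ip h\lambda x$ for all $h\in\h$. In that case $E_\alpha x$ has weight $\lambda+\alpha$, by (\ref{a1}).

\begin{prop}\label{span}
In $\bar A(L)$ we can write $1=\sum_{\lambda\in S}p_\lambda$ with $p_\lambda$ of weight $\lambda$. The elements
\begin{equation}\label{units}
E_{\mu-\lambda}\,p_\lambda\qquad(c\in L^\circ/L,\ \ \lambda,\mu\in S_c)
\end{equation}
span $\bar A(L)$.
\end{prop}

\pf Let $\alpha\in L$ and $m=q(\alpha)$. By (\ref{a2}) and (\ref{a3}),
\begin{equation}\label{key}
0=(\alpha-m)E_\alpha E_{-\alpha}=\pm(\alpha-m)\binom{\alpha+m}{2m}=\pm\frac{F_m(\alpha)}{(2m)!}.
\end{equation}
Applying this to a basis of $L$, we see that $\bar A(L)$ is the direct sum of its weight spaces under left multiplication. If the weight $\lambda$ occurs, then (\ref{key}) shows that $\ip\alpha\lambda$ is an integer and is at least $-q(\alpha)$, for every $\alpha\in L$. Since
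\begin{equation}\label{norm}
q(\lambda+\alpha)-q(\lambda)=\ip\alpha\lambda+q(\alpha),
\end{equation}
this means that $\lambda\in S$. Let the $p_\lambda$ be the components of $1$.

A polynomial in elements of $\h$ multiplies $p_\lambda$ by a scalar. So by (\ref{a1}) and (\ref{a3}), the elements $E_\alpha p_\lambda$ with $\alpha\in L$ and $\lambda\in S$ span a left ideal, and this ideal contains $1$. Finally, $E_\alpha p_\lambda$ has weight $\lambda+\alpha$, so it is zero unless $\lambda+\alpha\in S$. \eop

\section{Zhu's algebra of $V_L$}

We begin with the standard facts to be used. Consider the Heisenberg algebra with $[h(m),h'(n)]=m\ip h{h'}\delta_{m+n,0}$ for $h,h'\in\h$ and $m,n\in\Z$. For $\lambda\in L^\circ$, let $M(\lambda)$ be its Fock module, generated by a vector $e^\lambda$ with $h(n)e^\lambda=\delta_{n,0}\ip h\lambda e^\lambda$ for $n\ge0$. It is spanned by the vectors
\begin{equation}\label{mono}
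h_1(-n_1)\cdots h_s(-n_s)e^\lambda\qquad(s\ge0,\ h_i\in\h,\ n_i\ge1).
\end{equation}
For $c\in L^\circ/L$ put $V_c=\bigoplus_{\lambda\in c}M(\lambda)$. Choose representatives $\lambda_c\in c$ with $\lambda_L=0$, and extend $\epsilon$ to $L\times L^\circ$ by $\epsilon(\alpha,\beta+\lambda_c)=\epsilon(\alpha,\beta)$. The following construction is from [B] and [FLM, Chapter 8]; see also [LL, Sections 6.4 and 6.5].

\begin{thm}\label{flm}
$V_L$ is a vertex operator algebra with vacuum $\vac=e^0$, and each $V_c$ is a $V_L$-module. The vector (\ref{mono}) has conformal weight $q(\lambda)+\sum n_i$. For $h\in\h$, $\alpha\in L$ and $\lambda\in L^\circ$ one has $Y(h(-1)\vac,z)=\sum_nh(n)z^{-n-1}$ and
\begin{equation}\label{vo}
Y(e^\alpha,z)e^\lambda=\epsilon(\alpha,\lambda)\,z^{\ip\alpha\lambda}
\exp\Big(\sum_{n\ge1}\frac{\alpha(-n)}{n}z^n\Big)e^{\alpha+\lambda}.
\end{equation}
\end{thm}

In particular, the subspace of $V_c$ of lowest conformal weight is
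$$T_c=\bigoplus_{\lambda\in S_c}\C e^\lambda.$$

Let $V$ be a vertex operator algebra. For $u\in V$ of conformal weight $\wt u$, for $v\in V$ and for $r\ge1$, set
$$P_r(u,v)=\Res_z\frac{(1+z)^{\wt u}}{z^r}\,Y(u,z)v.$$
By definition $A(V)$ is the quotient of $V$ by the span of all $P_2(u,v)$. We write $[v]$ for the class of $v$. The next statement is from [Z, Section 2.1].

\begin{thm}\label{zhu}
(a) $A(V)$ is an associative algebra with product $[u][v]=[P_1(u,v)]$ and identity $[\vac]$.

(b) $[P_r(u,v)]=0$ for all $r\ge2$.

(c) $[u][v]-[v][u]=[\Res_z(1+z)^{\wt u-1}Y(u,z)v]$.

(d) The lowest conformal weight space of a $V$-module is an $A(V)$-module, on which $[u]$ acts as the coefficient of $z^{-\wt u}$ in $Y(u,z)$.
\end{thm}

For $h\in\h$ put $\tilde h=[h(-1)\vac]\in A(V_L)$.

\begin{lem}\label{onto}
There is a surjective homomorphism $\psi:\bar A(L)\to A(V_L)$ with $\psi(h)=\tilde h$ and $\psi(E_\alpha)=[e^\alpha]$.
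\end{lem}

\pf Theorem \ref{zhu}(c) gives $\tilde h[v]-[v]\tilde h=[h(0)v]$, so the relations (\ref{a1}) hold. We also have $P_r(h(-1)\vac,v)=h(-r)v+h(1-r)v$. For $r=1$ this yields $[h(-1)v]=[v]\tilde h$, and for $r\ge2$ it yields $[h(-r)v]=-[h(1-r)v]$. Thus
\begin{equation}\label{osc}
[h(-n)v]=(-1)^{n-1}[v]\,\tilde h\qquad(n\ge1).
\end{equation}
By (\ref{mono}), the elements $\tilde h$ and $[e^\alpha]$ therefore generate $A(V_L)$.

Under (\ref{osc}), the exponential in (\ref{vo}) becomes right multiplication by $\exp(\tilde\alpha\log(1+z))=(1+z)^{\tilde\alpha}$. Hence for $\alpha,\beta\in L$,
\begin{align*}
[P_r(e^\alpha,e^\beta)]
&=\epsilon(\alpha,\beta)[e^{\alpha+\beta}]\,\Res_z z^{\ip\alpha\beta-r}(1+z)^{\tilde\alpha+q(\alpha)}\\
&=\epsilon(\alpha,\beta)[e^{\alpha+\beta}]\binom{\tilde\alpha+q(\alpha)}{r-1-\ip\alpha\beta}.
\end{align*}
The case $r=1$ is (\ref{a3}). The case $r=2$, $\beta=0$ gives $0=[e^\alpha](\tilde\alpha+q(\alpha))=(\tilde\alpha-q(\alpha))[e^\alpha]$, which is (\ref{a2}). \eop

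Let $\rho$ denote the action of $A(V_L)$ on the spaces $T_c$ given by Theorem \ref{zhu}(d).

\begin{thm}\label{main}
For every positive-definite even lattice $L$, both maps
$$\bar A(L)\stackrel{\psi}{\longrightarrow}A(V_L)\stackrel{\rho}{\longrightarrow}\bigoplus_{c\in L^\circ/L}\End T_c$$
are isomorphisms, and the elements (\ref{units}) form a basis of $\bar A(L)$. In particular, $\bar A(L)\cong A(V_L)$ is semisimple of dimension $\sum_c|S_c|^2$, and the $T_c$ form a complete list of its inequivalent irreducible modules.
\end{thm}

\pf Let $\bar A(L)$ act on $\bigoplus_cT_c$ through $\rho\psi$. Then $h$ acts as $h(0)$, so $e^\nu$ has weight $\nu$. Since $p_\lambda e^\nu$ has weight $\lambda$ and $\sum_\lambda p_\lambda e^\nu=e^\nu$, we get $p_\lambda e^\nu=\delta_{\lambda,\nu}e^\nu$ for $\lambda,\nu\in S$.

Let $\lambda,\mu\in S_c$ and $\alpha=\mu-\lambda$. As $q(\mu)=q(\lambda)$, (\ref{norm}) gives $\ip\alpha\lambda=-q(\alpha)$. So $E_\alpha e^\lambda$, which is the coefficient of $z^{-q(\alpha)}$ in (\ref{vo}), equals $\epsilon(\alpha,\lambda)e^\mu$. Therefore
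$$E_{\mu-\lambda}\,p_\lambda\,e^\nu=\pm\,\delta_{\lambda,\nu}\,e^\mu\qquad(\nu\in S).$$
Thus $\rho\psi$ sends the spanning set (\ref{units}) term by term, up to sign, to the basis of matrix units of $\bigoplus_c\End T_c$. It follows that (\ref{units}) is a basis and that $\rho\psi$ is bijective. Since $\psi$ is onto, both $\psi$ and $\rho$ are bijective. \eop

\begin{thm}\label{rankone}
Let $L=\Z\alpha$ with $\ip\alpha\alpha=2k>0$. Then
$$\bar R_k\cong A(V_L)\cong\C^{2k-1}\oplus M_2(\C).$$
The irreducible $\bar R_k$-modules are the irreducible highest weight $R(g_k)$-modules with highest weights $n/2k$, where $n\in\Z$ and $-k<n\le k$.
\end{thm}

\pf Put $\eta=\epsilon(\alpha,-\alpha)=\epsilon(-\alpha,\alpha)$. Since $\binom{-x+k}{2k}=\binom{x+k-1}{2k}$, relation (\ref{a3}) and Pascal's rule give
$$\eta\,[E_\alpha,E_{-\alpha}]=\binom{\alpha+k}{2k}-\binom{\alpha+k-1}{2k}=\binom{\alpha+k-1}{2k-1}.$$
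With (\ref{a1}) and (\ref{a2}), this shows that $A\mapsto E_\alpha$, $B\mapsto\eta E_{-\alpha}$, $t\mapsto\alpha$ defines a homomorphism $\phi:\bar R_k\to\bar A(L)$.

Here $S=\{j\alpha/2k\mid j\in\Z,\ |j|\le k\}$, and the only distinct elements of $S$ in a common coset are $\pm\alpha/2$. So the basis (\ref{units}) consists of the $p_{j\alpha/2k}$ together with $E_\alpha p_{-\alpha/2}$ and $E_{-\alpha}p_{\alpha/2}$. The elements $\phi(r_j)$ have weights $j\alpha/2k$ and sum to $1$, whence $\phi(r_j)=p_{j\alpha/2k}$. Thus $\phi$ sends the spanning set of Proposition \ref{span1} term by term, up to sign, to this basis, and $\phi$ is an isomorphism.

The remaining assertions follow from Theorem \ref{main}. Indeed, for $-k<n\le k$ the vector $e^{n\alpha/2k}$ of $T_{n\alpha/2k+L}$ has $H$-eigenvalue $n/2k$, and $A$ kills it because $n+2k>k$. \eop

\begin{rem}
The proof of Theorem \ref{main} also gives the irreducible modules explicitly. For $\lambda\in S$ and $\alpha\in L$, we have $E_\alpha e^\lambda=\epsilon(\alpha,\lambda)e^{\lambda+\alpha}$ if $\lambda+\alpha\in S$. Otherwise $E_\alpha e^\lambda=0$, because the weight $\lambda+\alpha$ does not occur.
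\end{rem}

\begin{rem}
The relations $E_\alpha E_\beta=0$ for $\ip\alpha\beta>0$ may be omitted from the definition of $\bar A(L)$. They are not used in the first paragraph of the proof of Proposition \ref{span}. So even without them, $E_\alpha E_\beta p_\lambda\ne0$ forces $\lambda$, $\lambda+\beta$ and $\lambda+\alpha+\beta$ to lie in $S$, and then
$$\ip\alpha\beta=\big(q(\lambda+\alpha+\beta)-q(\lambda+\beta)\big)-\big(q(\lambda+\alpha)-q(\lambda)\big)\le0.$$
\end{rem}

\begin{thebibliography}{DLM2}

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, The structure of Zhu's algebras for certain $\mathcal W$-algebras, {\em Adv. Math.} {\bf 227} (2011), 2425--2456.

\bibitem[BDS]{BDS} B. Bakalov and A. De Sole, Non-linear Lie conformal algebras with three generators, arXiv:0710.2281.

\bibitem[B]{B} R. E. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, {\em Proc. Natl. Acad. Sci. USA} {\bf 83} (1986), 3068--3071.

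\bibitem[D]{D} C. Dong, Vertex algebras associated with even lattices, {\em J. Algebra} {\bf 161} (1993), 245--265.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Certain associative algebras similar to $U(sl_2)$ and Zhu's algebra $A(V_L)$, {\em J. Algebra} {\bf 196} (1997), 532--551; arXiv:q-alg/9605032.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, {\em Adv. Math.} {\bf 132} (1997), 148--166.

\bibitem[DN]{DN} C. Dong and K. Nagatomo, Representations of vertex operator algebra $V_L^+$ for rank one lattice $L$, {\em Comm. Math. Phys.} {\bf 202} (1999), 169--195.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator Algebras and the Monster}, Pure and Applied Math. 134, Academic Press, 1988.

\bibitem[GG]{GG} M. R. Gaberdiel and T. Gannon, Zhu's algebra, the $C_2$ algebra, and twisted modules, arXiv:0811.3892.

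\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Progress in Math. 227, Birkh\"auser, 2004.

\bibitem[O]{O} A. Ogawa, Zhu's algebra of rank one lattice vertex operator superalgebras, {\em Osaka J. Math.} {\bf 37} (2000), 811--822.

\bibitem[S]{S} S. P. Smith, A class of algebras similar to the enveloping algebra of $sl(2)$, {\em Trans. Amer. Math. Soc.} {\bf 322} (1990), 285--314.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
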